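\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A short proof for the Jensen polynomials of the zeta function]
{A short proof of the eventual hyperbolicity of the Jensen polynomials for the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2019 Griffin, Ono, Rolen, and Zagier showed that in each degree only finitely many Jensen polynomials for the Riemann zeta function can have a non-real zero. We give a proof of about one page. It rests on Hadamard's factorization theorem, Rolle's theorem, and the textbook properties of $\xi(s)$. It needs no asymptotic formula, and it does not use the theorem on non-real zeros of successive derivatives behind the later proof of Kim and Lee. The same method settles all degrees $d\le 31$ by hand, shows that shifts $n\ge\sqrt d\,\log^2d$ suffice for large $d$, and recovers the convergence to Hermite polynomials.
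\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A criterion of Jensen and P\'olya \cite{Polya} turns the Riemann Hypothesis (RH) into a statement about polynomials. Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Since $\xi(s)=\xi(1-s)$, there is an entire function $\Theta$ with
\begin{equation}\label{Theta}
\Theta\bigl((s-\tfrac12)^2\bigr)=8\,\xi(s),\qquad
\Theta(z)=\sum_{n=0}^\infty\frac{\gamma(n)}{n!}\,z^n .
\end{equation}
The factor $8$ makes the $\gamma(n)$ agree with those of \cite{GORZ}. To a real sequence $\alpha$, a degree $d$, and a shift $n$, one attaches the {\it Jensen polynomial}
\[
J_\alpha^{d,n}(X):=\sum_{j=0}^d\binom dj\alpha(n+j)X^j .
\]
Call a real polynomial {\it hyperbolic} when it has no non-real zero. The criterion says that RH holds exactly when every $J_\gamma^{d,n}$ is hyperbolic. The cases $d=2$ and $d=3$ were settled in \cite{CNV} and \cite{DL}. Our purpose is to give a short proof of the main theorem of Griffin, Ono, Rolen, and Zagier \cite{GORZ}, which treats every degree.

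\begin{theorem}[Griffin--Ono--Rolen--Zagier]\label{Main}
For each $d\ge1$ there is an $N(d)$ such that $J_\gamma^{d,n}(X)$ is hyperbolic whenever $n\ge N(d)$.
\end{theorem}

The original proof finds an asymptotic expansion of $\gamma(n)$ to all orders by the saddle point method, and then compares $J_\gamma^{d,n}$ with a Hermite polynomial. Refinements of that analysis give hyperbolicity for $n\gg e^d$ \cite{GORTTW} and for $n^3\log^2(n+2)\gg d^5$ \cite{Holland}.

A second approach works with zeros instead of coefficients. It began with Chasse \cite{Chasse}, who applied a theorem of Obreschkoff \cite{Ob} about polynomials with zeros in a thin sector. The simplest earlier proof of Theorem~\ref{Main} that we know, and the one closest to ours, is due to Kim and Lee \cite{KL}; see also Farmer's remarks in \cite[\S2]{Farmer}. It gives $N(d)=O(d^{1/2+\varepsilon})$ by combining two quoted results. One is Obreschkoff's theorem. The other, which is the source of the large shift, is a theorem of Kim \cite{Kim} that locates the non-real zeros of the high derivatives of a real entire function.

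We keep the sector, but show that Kim's theorem is not needed. The observation that replaces it is the following. If every derivative of $\Theta$ had a zero to the right of a fixed vertical line, then the ratios $\Theta^{(n+1)}(1)/\Theta^{(n)}(1)$ would be bounded below, and $\Theta$ would grow exponentially. The case of Obreschkoff's theorem that we need follows in a few lines from Rolle's theorem, so we prove it as well.

Before giving the general statement, we note that the argument also covers the range $d\le8$, which was handled in \cite{GORZ} by checking the shifts $n\le10^6$ on a computer.

\begin{theorem}\label{Small}
One can take $N(d)=0$ for $1\le d\le31$.
\end{theorem}

The interest here is that no machine computation is involved. With the numerical verification of RH to large height, the same combination of the sector and Gauss--Lucas theorems is known to give a far longer range \cite{GORTTW,KL}.

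Theorem~\ref{Main} is a case of a general fact about functions with zeros in the convex region
\[
P:=\{x+iy\,:\,x+y^2\le\tfrac14\}.
\]

\begin{theorem}\label{General}
Let $f(z)=\sum_{n\ge0}\alpha(n)z^n/n!$ be an entire function of order less than $1$ with real coefficients. Suppose that $f$ is not a polynomial and that its zeros lie in $P$. Then for each $d\ge1$ the polynomial $J_\alpha^{d,n}(X)$ is hyperbolic for all large $n$.
\end{theorem}

Two supplements show that the shorter route retains the finer information given by the earlier proofs. The first slightly sharpens the bound of Kim and Lee.

\begin{theorem}\label{Rate}
If $d$ is sufficiently large, then $J_\gamma^{d,n}(X)$ is hyperbolic for all $n\ge\sqrt d\,\log^2d$.
\end{theorem}

The second is the Hermite limit of \cite{GORZ}, with a normalization like that of \cite{GORTTW}. Define $H_d(X)$ by $e^{X\tau-\tau^2}=\sum_{d\ge0}H_d(X)\tau^d/d!$, and put
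\[
E(n):=\frac{\gamma(n+1)}{\gamma(n)},\qquad
\delta(n):=\sqrt{\frac12\Bigl(1-\frac{E(n+1)}{E(n)}\Bigr)} .
\]

\begin{theorem}\label{Hermite}
The numbers $\delta(n)$ are positive and tend to $0$. For each $d\ge1$, locally uniformly for $X\in\C$, we have
\[
\widehat J_\gamma^{d,n}(X):=\frac{\delta(n)^{-d}}{\gamma(n)}\,
J_\gamma^{d,n}\Bigl(\frac{\delta(n)X-1}{E(n)}\Bigr)\longrightarrow H_d(X)
\qquad(n\to\infty).
\]
\end{theorem}

For functions with only real zeros, limits of this kind were derived from the distribution of the zeros by Campbell, O'Rourke, and Renfrew \cite{COR}. We do not revisit the asymptotic expansion in \cite{GORZ}, or the results there on partitions and modular forms.

Section~\ref{GeneralSection} proves Theorem~\ref{General}, and Section~\ref{ZetaSection} deduces Theorems~\ref{Main} and~\ref{Small}. The proof of Theorem~\ref{Main} is complete at the end of Section~\ref{MainSection} and uses nothing that comes later. The supplements are proved in Section~\ref{Supplements}, and Section~\ref{Examples} gives two examples.

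\section{Proof of Theorem~\ref{General}}\label{GeneralSection}

Each derivative $g=f^{(n)}$ is real, has order less than $1$, and is not a polynomial. By Hadamard's theorem \cite[Ch.~VIII]{Titchmarsh}, $g(z)$ is a monomial times the product $\prod(1-z/\rho)$ over its non-zero zeros, and $\sum|\rho|^{-1}<\infty$. In particular $g$ has infinitely many zeros. Summing over all of them with multiplicity, we have
\begin{equation}\label{LogDer}
\frac{g'(z)}{g(z)}=\sum_\rho\frac1{z-\rho}.
\end{equation}
If a closed half-plane contains every $\rho$ but not $z$, then the terms of this sum lie strictly on one side of a line through $0$, and so $g'(z)\ne0$. This is the Gauss--Lucas theorem: {\it a closed convex set that contains the zeros of $f^{(n)}$ contains those of all later derivatives.} In particular, the zeros of every $f^{(n)}$ lie in $P$.

\begin{lemma}\label{Escape}
Let $R>0$. For all large $n$, the zeros of $f^{(n)}$ lie in the half-plane $\re z\le-R$.
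\end{lemma}

\begin{proof}
By Gauss--Lucas it is enough to find one such $n$. Suppose instead that every $f^{(n)}$ has a zero $x+iy\in P$ with $x>-R$. At $z=1$ all terms of \eqref{LogDer} have positive real part. Keeping just this one, and using $y^2\le1-x$, we get
\[
\frac{f^{(n+1)}(1)}{f^{(n)}(1)}\ \ge\ \frac{1-x}{(1-x)^2+y^2}\ \ge\ \frac1{2-x}\ >\ \frac1{R+2}.
\]
Hence $f^{(n)}(1)/f(1)\ge(R+2)^{-n}$ for all $n$, and the Taylor series at $1$ gives $f(1+t)/f(1)\ge e^{t/(R+2)}$ for $t\ge0$. This is impossible for a function of order less than $1$.
\end{proof}

The next lemma is a form of Obreschkoff's theorem \cite{Ob}. We prove it by the classical method of counting sign changes. Write $D=d/dX$.

\begin{lemma}\label{Rolle}
Let $a>0$, and let $b$ be real with $db^2<a^2$. If a real polynomial $p$ has degree $d$ and $d$ distinct real zeros, then the same is true of $(D+a)p$ and of $q:=\bigl((D+a)^2+b^2\bigr)p$.
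\end{lemma}

\begin{proof}
The function $h(X)=e^{aX}p(X)$ vanishes at $-\infty$ and at the zeros $X_1<\dots<X_d$ of $p$. By Rolle's theorem, $h'=e^{aX}(D+a)p$ has zeros $c_j$ with $c_1<X_1<c_2<\dots<c_d<X_d$. This is the first claim.

We have $q=e^{-aX}(h''+b^2h)$ and $h'/h=a+\sum_k(X-X_k)^{-1}$. At $c=c_j$ the last sum equals $-a$, so the Cauchy--Schwarz inequality gives
\[
\frac{q(c)}{p(c)}=b^2+\Bigl(\frac{h'}h\Bigr)'(c)=b^2-\sum_{k=1}^d\frac1{(c-X_k)^2}\ \le\ b^2-\frac{a^2}d\ <\ 0 .
\]
The numbers $p(c_1),\dots,p(c_d)$ alternate in sign, and hence so do $q(c_1),\dots,q(c_d)$. Near $-\infty$ we have $q/p\to a^2+b^2$, so there $q$ has the sign of $p(c_1)$, which is opposite to that of $q(c_1)$. Thus $q$ changes sign $d$ times.
\end{proof}

\begin{lemma}\label{Criterion}
If the zeros of $g=f^{(n)}$ lie in $\re z\le-(d+1)$, then $J_\alpha^{d,n}(X)$ is hyperbolic.
\end{lemma}

\begin{proof}
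A zero $\rho=-a+ib$ of $g$ lies in $P$ and has $a\ge d+1$, so
\begin{equation}\label{Sector}
db^2\le d\bigl(a+\tfrac14\bigr)<(d+1)a\le a^2 .
\end{equation}
Up to a non-zero real constant, $g_T(z):=g(0)\prod_{|\rho|\le T}(1-z/\rho)$ is therefore a product of factors $z+a$ and $(z+a)^2+b^2$ to which Lemma~\ref{Rolle} applies. Hence $g_T(D)\prod_{k=1}^d(X-k/T)$ is hyperbolic, with degree $d$ and leading coefficient $g(0)\ne0$. As $T\to\infty$ its coefficients tend to those of
\[
g(D)X^d=\sum_{j=0}^d\binom dj\alpha(n+j)X^{d-j}=X^dJ_\alpha^{d,n}(1/X).
\]
By continuity of roots this polynomial is hyperbolic, and hence so is $J_\alpha^{d,n}(X)$.
\end{proof}

Theorem~\ref{General} follows from Lemma~\ref{Escape} with $R=d+1$ and Lemma~\ref{Criterion}. \qed

\section{Proof of Theorems~\ref{Main} and~\ref{Small}}\label{ZetaSection}

\subsection{Proof of Theorem~\ref{Main}}\label{MainSection}
The function $\xi$ is entire of order $1$, is real on the real axis, and has all its zeros in $0\le\re s\le1$ \cite[Chs.~8 and~12]{Davenport}. By \eqref{Theta}, $\Theta$ has real coefficients and order $1/2$, so it is not a polynomial. Its zeros have the form $x+iy=(u+iv)^2$, where $\frac12+u+iv$ is a zero of $\xi$. Since $|u|\le\frac12$, we have
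\[
x+y^2=u^2-v^2+4u^2v^2\le u^2\le\tfrac14 .
\]
Thus Theorem~\ref{General} applies to $f=\Theta$. \qed

\subsection{Proof of Theorem~\ref{Small}}\label{SmallSection}
We use Riemann's formula \cite[Ch.~8]{Davenport}
\[
2\xi(s)=1+s(s-1)\int_1^\infty\bigl(t^{s/2}+t^{(1-s)/2}\bigr)\sum_{k\ge1}e^{-\pi k^2t}\,\frac{dt}t .
\]
For $0\le\re s\le1$ the integral has absolute value at most
\[
2\sum_{k\ge1}\frac{e^{-\pi k^2}}{\pi k^2}\le\frac2{\pi(e^\pi-1)}<\frac2{3.1\cdot22}<\frac1{34}.
\]
A zero $s=\frac12+u+iv$ of $\xi$ therefore satisfies $34<|s(s-1)|\le1+v^2$, which gives $u^2-v^2<-32$. By Gauss--Lucas, the zeros of every $\Theta^{(n)}$ lie in $\re z\le-32$. Now apply Lemma~\ref{Criterion}. \qed

\section{Proof of Theorems~\ref{Rate} and~\ref{Hermite}}\label{Supplements}

Let $x_k$ be the largest real part of a zero of $\Theta^{(k)}$. It exists because $P$ meets each half-plane $\re z\ge-R$ in a compact set. By Section~\ref{SmallSection} and Gauss--Lucas, $-32\ge x_0\ge x_1\ge\cdots$. Put
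\[
r_k(t):=\Theta^{(k+1)}(t)/\Theta^{(k)}(t).
\]
By \eqref{LogDer}, $r_k(t)>0$ for $t>x_k$. Since $\Theta(\frac14)=4$, induction on $k$ shows that $\Theta^{(k)}(t)>0$ for $t>x_k$. In particular $\gamma(k)>0$. Stirling's formula gives $\xi'(s)/\xi(s)\sim\frac12\log s$ as $s\to+\infty$, and so
\begin{equation}\label{Stirling}
r_0(t)\sim\frac{\log t}{8\sqrt t},\qquad\log\Theta(t)\sim\tfrac14\sqrt t\,\log t\qquad(t\to+\infty).
\end{equation}

\subsection{Proof of Theorem~\ref{Rate}}
Suppose that $x_n>-R$, and put $Y=\sqrt{R+1}$. For $k\le n$, a zero of $\Theta^{(k)}$ with real part $x_k$ has imaginary part at most $Y$ in absolute value. Keeping only its term in \eqref{LogDer}, we obtain
\begin{equation}\label{OneTerm}
\frac1{r_k(t)}\le\frac{(t-x_k)^2+Y^2}{t-x_k}\le t-x_k+Y\qquad(t\ge x_k+Y).
\end{equation}
We claim that for $k=n,n-1,\dots,0$,
\begin{equation}\label{Descent}
\frac1{r_k(t)}\le\ell_k(t):=2Y+\frac{t+R}{n-k+1}\qquad(t\ge x_k+Y).
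\end{equation}
For $k=n$ this follows from \eqref{OneTerm}. Assume it for $k+1$, and write $g=\Theta^{(k)}$ and $m=n-k$. By \eqref{OneTerm}, the function $\ell_kg'-g$ is non-negative at $t=x_k+Y$. For larger $t$ the hypothesis gives $g'\le\ell_{k+1}g''$, and so
\[
(\ell_kg'-g)'=\ell_kg''-\frac m{m+1}\,g'\ \ge\ \Bigl(\ell_k-\frac m{m+1}\,\ell_{k+1}\Bigr)g''=\frac{2Y}{m+1}\,g''>0 .
\]
This proves \eqref{Descent}.

Now take $k=0$ and $t=R\log^2R$, with $R$ large. By \eqref{Stirling} we have $1/r_0(t)\sim8\sqrt R$, so \eqref{Descent} yields $n+1\le(\frac16+o(1))\sqrt R\log^2R$, where the $o(1)$ depends only on $R$. Hence, for all large $R$,
\begin{equation}\label{Speed}
n\ge\tfrac15\sqrt R\,\log^2R\quad\Longrightarrow\quad x_n\le-R .
\end{equation}
The theorem follows from Lemma~\ref{Criterion} on taking $R=d+1$. \qed

\subsection{Proof of Theorem~\ref{Hermite}}
We expand the Hadamard product to second order, as in the usual proof of the central limit theorem. Let $\rho$ run over the zeros of $\Theta^{(n)}$. By \eqref{Sector} with $d=31$, we have $|\arg(t-\rho)|<\pi/6$ for $t\ge0$. Therefore
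\[
r_n(t)\bigl(r_n(t)-r_{n+1}(t)\bigr)=-r_n'(t)=\sum_\rho(t-\rho)^{-2}>0\qquad(t\ge0).
\]
So $r_n(t)$ is strictly decreasing in $n$. In particular this holds for $E(n)=r_n(0)$, and $\delta(n)>0$. Write $E=E(n)$, $\delta=\delta(n)$, and $S=\sum\rho^{-2}$. Then
\[
E=-\sum\rho^{-1},\qquad S=2\delta^2E^2,\qquad\sum|\rho|^{-1}\le2E,\qquad\sum|\rho|^{-2}\le2S .
\]

We need three crude bounds, valid for large $n$:
\begin{equation}\label{Crude}
\mu:=\min|\rho|\ge n^{19/10},\qquad E\ge n^{-1},\qquad S\ge n^{-7/2}.
\end{equation}
The first follows from \eqref{Speed} with $R=n^{19/10}$. For the second, the monotonicity of $E(k)$ gives $\gamma(k)\le\gamma(0)E(0)^k$ and $\gamma(n+j)\le\gamma(0)E(0)^nE^j$. Comparing coefficients, we find that
\[
\Theta(t)\le\gamma(0)\bigl(1+E(0)t\bigr)^ne^{Et}\qquad(t\ge0).
\]
At $t=25n^2$, this and \eqref{Stirling} give $(\frac52+o(1))\,n\log n\le(2+o(1))\,n\log n+25n^2E$, so $nE\to\infty$. For the third, we have $|r_n'(t)|\le2S$ for $t\ge0$, and hence
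\[
n^{-1}\le E\le r_n(t)+2St\le r_0(t)+2St .
\]
Take $t=n^{5/2}/4$. Then $r_0(t)\le1/(2n)$ for large $n$ by \eqref{Stirling}, and $S\ge n^{-7/2}$ follows.

By \eqref{Crude}, both $\eta:=1/(\mu\sqrt S)$ and $2\delta^2=S/E^2\le2/(\mu E)$ tend to $0$. Let $X$ and $\tau$ range over bounded subsets of $\C$, and put $w=(\delta X-1)\tau/(\delta E)$. Then $w=O(S^{-1/2})$, so $\max|w/\rho|=O(\eta)$ and $\sum|w/\rho|^3=O(\eta)$. The identity $\sum_dJ_\gamma^{d,n}(Z)u^d/d!=e^u\,\Theta^{(n)}(Zu)$ now gives
\begin{align*}
\sum_{d\ge0}\widehat J_\gamma^{d,n}(X)\frac{\tau^d}{d!}
=e^{\tau/\delta}\prod_\rho\Bigl(1-\frac w\rho\Bigr)
&=\exp\Bigl(\frac\tau\delta+Ew-\frac{Sw^2}2+O(\eta)\Bigr)\\
&=\exp\bigl(X\tau-(1-\delta X)^2\tau^2+O(\eta)\bigr).
\end{align*}
This tends uniformly to $e^{X\tau-\tau^2}$. Cauchy's formula on $|\tau|=1$ gives the convergence of each coefficient. \qed

\section{Examples}\label{Examples}

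Section~\ref{MainSection} uses only the reality, symmetry, and order of $\xi$, and the strip containing its zeros. It therefore applies unchanged to the $\xi$-function of a number field, and to the completed $L$-function of a non-principal real primitive Dirichlet character. Possible real zeros in the critical strip need no separate treatment. For Dedekind zeta functions this recovers a theorem of Wagner \cite{Wagner}.

Finally, the sector in Lemma~\ref{Rolle} cannot be widened by much. For $d\ge2$ and $a>0$ we have
\[
\bigl((D+a)^2+b^2\bigr)X^d=X^{d-2}\bigl((a^2+b^2)X^2+2adX+d(d-1)\bigr),
\]
and this polynomial is hyperbolic exactly when $(d-1)b^2\le a^2$.

\end{document}
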